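\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=25mm]{geometry}
\newtheorem{theo}{Theorem}\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coralph}[theo]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Irr}{\operatorname{Irr}}\newcommand{\Irrl}{\Irr_{\ell'}}
\newcommand{\IBr}{\operatorname{IBr}}\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}\newcommand{\SL}{\operatorname{SL}}
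\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\N}{\mathrm N}\newcommand{\C}{\mathrm C}\newcommand{\Z}{\mathrm Z}
\newcommand{\Ql}{\mathbb Q_\ell}\newcommand{\cE}{\mathcal E}
\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}\newcommand{\bM}{\mathbf M}
\newcommand{\ov}{\overline}\newcommand{\wt}{\widetilde}\newcommand{\sR}{{}^*\!R}

\title{Turull's conjecture and the inductive McKay--Navarro condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We reduce Turull's refinement of the McKay conjecture, which concerns character fields and Schur indices over $\Ql$, to quasisimple groups. For $\ell\ge 11$ we then show that it needs nothing beyond the inductive McKay--Navarro condition: if the groups of Lie type in non-defining characteristic satisfy that condition, then Turull's conjecture holds for all finite groups. The main tool is a compatibility between Lusztig restriction and Brauer classes.
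\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a finite group, $\ell$ a prime and $P$ a Sylow $\ell$-subgroup of $G$. The McKay conjecture, now a theorem of Cabanes and Sp\"ath \cite{CS}, says that $G$ and $\N_G(P)$ have equally many irreducible characters of $\ell'$-degree. Navarro \cite{Na} predicted that these characters also have the same fields of values over $\Ql$, and Turull \cite{Tu08} added their Schur indices. We work with the following form of his conjecture. Here $[\chi]\in\operatorname{Br}(\Ql(\chi))$ is the class of the simple component of $\Ql G$ belonging to $\chi$; its order is the Schur index.

\begin{conj}[Turull]\label{conj}
There is a $\Gal(\ov\Ql/\Ql)$-equivariant bijection $\Omega\colon\Irrl(G)\to\Irrl(\N_G(P))$ with $[\Omega(\chi)]=[\chi]$ for all $\chi$.
\end{conj}

Navarro--Sp\"ath--Vallejo \cite{NSV} reduced Navarro's conjecture to the inductive McKay--Navarro (iMN) condition on simple groups. That condition is known in defining characteristic \cite{R21} and for $\ell=2$ \cite{RSF}. For groups of Lie type at odd non-defining primes, Ruhstorfer--Schaeffer Fry--Sp\"ath--Taylor \cite{RSST} began a program to verify it, which is continued in \cite{PS,R26}.

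Less is known about Schur indices. Turull treated $\ell$-solvable groups, sporadic simple groups, blocks of cyclic defect and linear groups at the defining prime \cite{Tu08,Tu13}. Farmar and Taylor \cite{FT} have just settled all finite reductive groups at the defining prime. They observe that the case $\ell=2$ follows from \cite{RSF}, and that no reduction to quasisimple groups is known. The iMN condition says nothing about Schur indices, so one would expect Conjecture \ref{conj} to need a second and harder verification. Our main result is that for $\ell\ge11$ it does not.

\begin{theo}\label{thmA}
Let $\ell\ge 11$ and let $G$ be a finite group. Assume that the iMN condition \cite[Def.~3.1]{NSV} holds at $\ell$ for every simple group involved in $G$ that is of Lie type in characteristic different from $\ell$ and has noncyclic Sylow $\ell$-subgroups. Then Conjecture \ref{conj} holds for $G$, with an $\Aut(G)_P$-equivariant bijection.
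\end{theo}

We do not prove the hypothesis of Theorem \ref{thmA}, which is the objective of \cite{RSST}, and we do not treat $\ell=3,5,7$. For many groups, however, the hypothesis is empty.

\begin{coralph}
Let $\ell\ge11$. Conjecture \ref{conj} holds for every finite group whose nonabelian simple sections with noncyclic Sylow $\ell$-subgroups are alternating, sporadic, or of Lie type in characteristic $\ell$.
\end{coralph}

In Section \ref{sec:prelim} we introduce an inductive Turull condition, Condition \ref{condT}. In Section \ref{sec:red} we prove the following.

\begin{theo}\label{thmC}
Let $\ell$ be odd. Suppose that Condition \ref{condT} holds for the universal covering group of every nonabelian simple group of order divisible by $\ell$ involved in $G$. Then Condition \ref{condT} and Conjecture \ref{conj} hold for $G$.
\end{theo}

Section \ref{sec:crit} compares the two inductive conditions. For groups of Lie type, the gap between them comes from the characters that are not $\ell$-rational. These are Lusztig induced from Levi subgroups. The automorphisms that matter need not stabilize any corresponding parabolic subgroup, so they do not act on a Deligne--Lusztig variety. In Section \ref{sec:lusztig} we use instead the generalized decomposition matrix, reduced modulo an auxiliary prime. One consequence is an unconditional description of local Schur indices.

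\begin{theo}\label{thmD}
Let $G=\bG^F$ be a finite reductive group with $[\bG,\bG]$ simply connected. Let $\ell$ be an odd, good, non-defining prime not dividing $|(\Z(\bG)/\Z^\circ(\bG))^F|$. Write $\chi\in\Irr(G)$ as $\pm R_\bM^\bG(\hat t\xi)$, where $t\in\bG^{*F}$ is an $\ell$-element, $\bM$ is dual to $\C^\circ_{\bG^*}(t)$ and $\xi\in\cE(\bM^F,\ell')$. Then $\chi$ and $\Ind_{\bM^F}^{\N_G(\bM)}(\hat t\xi)$ have the same character field and the same Brauer class over $\Ql$.
\end{theo}

Sections \ref{sec:local} and \ref{sec:bij} complete the case of non-defining characteristic. Section \ref{sec:rest} deals with the other simple groups and finishes the proof of Theorem \ref{thmA}, which uses the classification of finite simple groups.

\section{Preliminaries on obstruction classes}\label{sec:prelim}

Throughout, $\ell$ is an odd prime and $r$ denotes a prime different from $\ell$. Put $K=\ov\Ql$, with valuation ring $\mathcal O$ and residue field $k$. The formalism below is close in purpose to Turull's Brauer--Clifford classes \cite{TuG} and Ladisch's magic representations \cite{La}.

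\subsection{The Galois group}

Write $\Gal(K/\Ql)=\Phi/\Phi_1$ with $\Phi$ free profinite, and set $\Gamma=\Phi/\mathrm O^\ell(\Phi_1)$. Thus $\Gamma$ acts on $K$ with pro-$\ell$ kernel. Let $I$ be the kernel of its action on $k$, so that $\Gamma/I\cong\widehat{\mathbb Z}$.

Modulo roots of unity, $K^\times$ and $\mathcal O^\times$ are uniquely divisible. Hence for a profinite group $\Theta$ acting through $\Gamma$,
\[
H^2(\Theta,K^\times)=H^2(\Theta,\mathcal O^\times)=H^2(\Theta,\mu_{\ell^\infty})\oplus H^2(\Theta,k^\times).
\]
Open subgroups of $\Phi$ are free, so every extension of an open subgroup $\Gamma_0\le\Gamma$ by a finite $\ell$-group splits. Therefore
\begin{equation}\label{eq:noell}
H^2(\Gamma_0,K^\times)\text{ has no $\ell$-torsion.}
\end{equation}
This is our only reason for using $\Gamma$.

\subsection{Obstruction classes}

Fix a finite group $G$. For $H\le G$ let $\ov H=\{c_h\mid h\in H\}$ be the corresponding group of inner automorphisms of $G$. An \emph{operator group} for $H$ is a profinite group $\Theta$ with a continuous homomorphism $\alpha\mapsto(a,\gamma)$ to $\Aut(G)_H\times\Gamma$ and a normal subgroup, again written $\ov H$, mapped isomorphically onto $\ov H$. Outside Section \ref{sec:lusztig}, $\Theta$ is simply a closed subgroup. We write $\Theta_{(r)}$ for the preimage of a Sylow $r$-subgroup of $\Theta/\ov H$. Restriction to it detects the $r$-part of a cohomology class.

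Let $G_1,G_2\ge H$ be $\Theta$-stable subgroups, and let $\theta_i\in\Irr(G_i)$ be $\Theta$-fixed characters lying over the same character of $\Z(G)\cap H$. Let $V_i$ afford $\theta_i$ over $K$. An \emph{intertwiner} for $\alpha\in\Theta$ is a $\gamma$-semilinear bijection $T_i$ of $V_i$ with $T_ig=a(g)T_i$ for $g\in G_i$. It is unique up to a scalar. On the bimodule
\[X=\Hom_K(V_2,V_1)\]
we obtain operators $S_\alpha\colon f\mapsto T_1fT_2^{-1}$. Choose them continuously, with $S_1=1$ and $S_{c_h\alpha}f=h(S_\alpha f)h^{-1}$. Their factor set defines a class
\[o_{\Theta,H}(\theta_1,\theta_2)\in H^2(\Theta/\ov H,K^\times).\]
It vanishes exactly when $\Theta$ acts continuously and semilinearly on $X$, compatibly with the bimodule structure and with each $c_h$ acting by conjugation. We call this a \emph{linking action}.

The intertwiners whose determinant is a unit preserve some $\mathcal OG_i$-lattice in $V_i$. Reducing them gives a class $\bar o_{\Theta,H}(\theta_1,\theta_2)\in H^2(\Theta/\ov H,k^\times)$, the $\ell'$-part of $o$. The definition of $\bar o$ also makes sense when one or both $\theta_i$ are irreducible Brauer characters, and it only needs the central characters to agree on $\ell'$-elements.

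\begin{lem}\label{lem:o}
\begin{enumerate}
\item[(a)] We have $o(\theta_1,\theta_3)=o(\theta_1,\theta_2)+o(\theta_2,\theta_3)$. If $\Theta'\le\Theta$ is an operator group for $H'\le H$, then $o_{\Theta',H'}$ is the pullback of $o_{\Theta,H}$. The same holds for $\bar o$.
\item[(b)] If $G_2\le G_1$, the multiplicity of $\theta_2$ in $\theta_1$ annihilates $o(\theta_1,\theta_2)$.
\item[(c)] Let $G_2\le G_1$, let $\varphi\in\IBr(G_2)$ be $\Theta$-fixed, and let $U\le V_1$ be a $G_2$-submodule stable under the intertwiners. Then the multiplicity of $\varphi$ in a reduction of $U$ annihilates $\bar o(\theta_1,\varphi)$.
\item[(d)] If $\mathrm O^\ell(G_i)=G_i$ and $\ell\nmid\theta_i(1)$ for $i=1,2$, then $o=\bar o$.
\item[(e)] Let $\ov H\le\Theta_0\lhd\Theta$ with $\Theta_0\le\Aut(G)$. Suppose $X$ has a linking action of $\Theta_0$ whose isomorphism class, as a $(G_1\times G_2)\rtimes\Theta_0$-module, is $\Theta$-stable. Then $o$ is inflated from $\Theta/\Theta_0$.
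\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is immediate. By taking determinants, the class of an $n$-dimensional projective semilinear representation is killed by $n$. For (b), apply this to $\Hom_{G_2}(V_2,V_1)$, on which $\ov H$ acts trivially. For (c), apply it to the multiplicity spaces of $\varphi$ in the radical layers of the reduction of a stable lattice in $U$. In (d), $G_1\times G_2$ acts trivially on an $\ell'$-power of the line $\det X$, so an $\ell'$-multiple of $o$ vanishes. For (e), choose the $S_\alpha$ to be intertwiners for the larger group, with $S_{\delta\alpha}=\delta S_\alpha$ for $\delta\in\Theta_0$.
\end{proof}

\subsection{The inductive Turull condition}

\begin{defi}
Let $D$ be an operator group for $H$ stabilizing $G_1$ and $G_2$. Characters $\theta_1,\theta_2$ are \emph{linked} over $(D,H)$ if they have the same stabilizer $\Theta$ in $D$ and $o_{\Theta,H}(\theta_1,\theta_2)$ is defined and zero. They are \emph{weakly linked} if this class is only required to be inflated from the image of $\Theta$ in $\Gamma$. A \emph{(weak) matching} is a $D$-equivariant bijection under which corresponding characters are (weakly) linked. Using $\bar o$ in place of $o$ defines \emph{(weak) $\ell'$-links} and \emph{(weak) $\ell'$-matchings}.
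\end{defi}

All four kinds of link are $D$-stable equivalence relations. So matchings can be composed. They can also be cancelled: if $\mathcal X\sqcup\mathcal X'$ is matched with $\mathcal Y\sqcup\mathcal Y'$ and $\mathcal X'$ with $\mathcal Y'$, then counting orbits of each type matches $\mathcal X$ with $\mathcal Y$. Links formed in a $D$-stable section of $G$ pull back to links in $G$.

\begin{condition}\label{condT}
There is a matching $\Irrl(G)\to\Irrl(\N_G(P))$ over $(\Aut(G)_P\times\Gamma,\N_G(P))$.
\end{condition}

We abbreviate this statement to $\mathrm T(G)$.

\begin{lem}\label{lem:Timplies}
$\mathrm T(G)$ implies Conjecture \ref{conj} for $G$.
\end{lem}

\begin{proof}
If $\chi$ and $\psi$ correspond, then $\Ql(\chi)=\Ql(\psi)$. Up to sign, $o_{\Gamma_\chi,1}(\chi,\psi)$ is the inflation of $[\chi]-[\psi]$ to $\Gamma_\chi$. Schur indices divide degrees, so this difference has $\ell'$-order, and inflation is injective on such classes.
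\end{proof}

\section{Reduction to quasisimple groups}\label{sec:red}

The outline of the reduction is that of \cite{IMN,NSV}. We begin with Clifford theory.

\begin{lem}\label{lem:up}
Let $Y\lhd G$, $G=YH$ and $M=Y\cap H$, and let $D$ be an operator group for $H$ stabilizing $Y$. A matching over $(D,M)$ between subsets $\mathcal X\subseteq\Irrl(Y)$ and $\mathcal Y\subseteq\Irrl(M)$ induces a matching $\Irrl(G\mid\mathcal X)\to\Irrl(H\mid\mathcal Y)$ over $(D,H)$.
\end{lem}

\begin{proof}
Let $\theta$ run over orbit representatives, with partner $\varphi$. Fix a linking action of $\Theta=D_\theta$ on $X=\Hom(V_\varphi,V_\theta)$. For a $KH_\theta$-module $U$ lying over $\varphi$, make $X\otimes_{KM}U$ a $G_\theta$-module by letting $Y$ act on $X$ and putting $h(x\otimes u)=c_h(x)\otimes hu$. The two rules agree on $M$. This is an equivalence onto the modules lying over $\theta$, with inverse given by the dual of $X$. It multiplies dimensions by $\theta(1)/\varphi(1)$ and commutes with $\Theta$.

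Let $U$ be simple. An intertwiner $T$ for $\alpha\in\Theta_U$ gives the intertwiner $\alpha\otimes T$ on $X\otimes_{KM}U$, and the intertwiner $h$ for $c_h$ gives $h$. So the two modules are linked over $(\Theta,H_\theta)$. Now induce to $H$ and to $G$. Both stabilizers become $\ov H\Theta_U$, and $\ov H\Theta_U/\ov H\cong\Theta_U/\ov{H_\theta}$. A Clifford correspondent has multiplicity one, so Lemma \ref{lem:o}(a),(b) shows that the induced modules are linked.
\end{proof}

\begin{lem}\label{lem:quot}
Let $Y$ be characteristic in $G$, and put $N=\N_G(P)$ and $D=\Aut(G)_P\times\Gamma$. Assume $\mathrm T(G')$ for all finite central extensions $G'$ of subgroups of $G/Y$. Then there is a matching $\Irrl(G)\to\Irrl(YN)$ over $(D,N)$.
\end{lem}

\begin{proof}
A character on either side lies over a $P$-invariant $\theta\in\Irrl(Y)$, unique up to $N$-conjugacy. As at the end of the last proof, it suffices to match the Clifford correspondents over $(D_\theta,N_\theta)$. Let $V$ afford $\theta$, and put
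\[\mathcal G=\{(g,T)\in G_\theta\times\GL(V)\mid T\text{ is an intertwiner for }c_g\}/\{(y,y)\mid y\in Y\}.\]
This is a central extension of $G_\theta/Y$ by $K^\times$. It acts on $E=\Hom_Y(V,U)$ by $f\mapsto gfT^{-1}$ for every $G_\theta$-module $U$ over $\theta$, and $U=V\otimes E$.

The transfer $\mathcal G\to K^\times$ raises elements to the power $|G_\theta:Y|$. Its kernel $G'$ is finite, $\mathcal G=G'K^\times$, and $D_\theta$ acts on $G'$. The modules $E$ are those lying over a certain $D_\theta$-fixed character of $G'\cap K^\times$. The Sylow normalizer in $G'$ is the preimage of $YN_\theta/Y$. So $\mathrm T(G')$ gives an equivariant bijection $V\otimes E\mapsto V\otimes E'$. The required linking action is the one on $\End(V)\otimes\Hom(E',E)$, where $D_\theta$ acts on $\End(V)$ by conjugation with intertwiners.
\end{proof}

The next statement is a version of theorems of Dade \cite{Da80} and Turull \cite{TuG}; see also \cite{La}. We give a short proof of the form we need.

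\begin{lem}\label{lem:glaub}
Let $Y$ be an $\ell'$-group, $Q\le\Aut(Y)$ an $\ell$-group and $C=\C_Y(Q)$. The Glauberman correspondence $\theta\mapsto\theta^*$ is a matching over $(\N_{\Aut(Y)}(Q)\times\Gamma,C)$.
\end{lem}

\begin{proof}
The correspondence is equivariant. By its transitivity along a characteristic series, we may assume that $Q$ is elementary abelian. The multiplicity of $\theta^*$ in $\theta$ is prime to $\ell$, so $o=\bar o$. Replace the common stabilizer $\Theta$ by $\Theta_{(r)}$.

Let $E$ be the multiplicity space of $\theta^*$ in $\theta$, taken over $k$. It is a projective semilinear representation of $\Theta/\ov C$ with class $\bar o$. The projective action of $Q$ lifts uniquely to a linear one, which is normalized by $\Theta$. As a $kQ$-module, $\End(E)=e_{\theta^*}e_\theta(kY)^Ce_{\theta^*}$ is a summand of a permutation module. Since $\operatorname{Br}_Q(e_\theta)=e_{\theta^*}$, its Brauer quotient is $k$. Hence $\End(E)$ is the sum of $k$ and of modules $k[Q/Q']$ with $Q'<Q$.

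Choose a $\Theta$-equivariant linear section $s$ of $\operatorname{rad}(\mathbb F_\ell Q)\to Q$; this is possible since $r\ne\ell$. Let $x_i$ be a basis of $Q$, with dual coordinates $t_i$. Put $k'=k(t_1,\dots,t_n)$ and $u=\sum t_is(x_i)\in k'Q$. Then $u$ is $\Theta$-fixed, and $k'[u]/(u^\ell)$ acts freely on $k'[Q/Q']$ for $Q'<Q$. Generic Jordan types respect tensor products \cite[\S4]{FPS}. So $u$ has exactly one Jordan block on $k'\otimes E$ of size less than $\ell$, say of size $i$.

Now $(\ker u\cap\operatorname{im}u^{i-1})/(\ker u\cap\operatorname{im}u^i)$ is a line over $k'$. Thus $\bar o$ vanishes in $H^2(\Theta/\ov C,k'^\times)$. But $k'^\times/k^\times$ is a permutation module over $\mathbb Z$, on the prime divisors of affine space. Its $H^1$ is zero, so $\bar o=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{lem:Timplies} it suffices to prove $\mathrm T(G)$. We use induction on $|G:Z|$, where $Z=\Z(G)$; the abelian case is trivial. Let $Y$ be minimal among the characteristic subgroups properly containing $Z$, and put $N=\N_G(P)$.

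Suppose $Y/Z$ is an $\ell$-group or an $\ell'$-group. If $YN<G$, compose Lemma \ref{lem:quot} with $\mathrm T(YN)$. Otherwise either $N=G$, or $G=Y_0N$ with $Y_0=\mathrm O_{\ell'}(Y)$. In the latter case $Y_0\cap N=\C_{Y_0}(P)$, and characters of $\ell'$-degree lie over $P$-invariant characters of $Y_0$. Lemmas \ref{lem:glaub} and \ref{lem:up} apply.

In the remaining case $Y$ is a central quotient of $Z\times\widehat S^n$, with $\widehat S$ as in the hypothesis. By inducing from stabilizers, $\mathrm T(\widehat S)$ gives an action of the whole operator group of $\widehat S$ on the direct sum $X$ of the bimodules of all matched pairs. Then the corresponding wreath product, with $\Gamma$ acting diagonally, acts on $X^{\otimes n}$. So the product bijection for $Z\times\widehat S^n$ is a matching. It preserves central characters, and automorphisms of $G$ lift to $Z\times\widehat S^n$. Hence it descends to a matching $\Irrl(Y)\to\Irrl(\N_Y(P\cap Y))$. Apply Lemma \ref{lem:up} with $H=\N_G(P\cap Y)<G$, and compose with $\mathrm T(H)$.
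\end{proof}

\section{Criterion for the inductive Turull condition}\label{sec:crit}

In this section $G$ is the universal covering group of a simple group, $N=\N_G(P)$ and $D=\Aut(G)_P\times\Gamma$. Links are taken over $(D,N)$. In view of Theorem \ref{thmC}, we will be able to assume that
\begin{equation}\label{eq:ind}
\mathrm T(H)\text{ holds for every quotient $H$ of a proper subgroup of }G.
\end{equation}

\begin{prop}\label{prop:crit}
Assume \eqref{eq:ind} and the iMN condition for $G$. Then there is a weak matching $\Irrl(G)\to\Irrl(N)$, and every $\ell'$-matching between these sets is a matching.
\end{prop}

\begin{proof}
The iMN condition gives a $D$-stable subgroup $N\le M<G$ and a $D$-equivariant bijection $\Irrl(G)\to\Irrl(M)$. For corresponding $\chi,\psi$ and $\Delta=\Aut(G)_{P,\chi}$, it gives projective representations $\mathcal P$ of $G\rtimes\Delta$ and $\mathcal P'$ of $M\rtimes\Delta$. These have matching factor sets and the same scalars on the centralizer of $G$, and each element of $D_\chi$ changes them, up to similarity, by the same scalar function. The first two properties say that $f\mapsto\mathcal P(\delta)f\mathcal P'(\delta)^{-1}$ is a linking action of $\Delta$. The third says that its isomorphism class is $D_\chi$-stable. By Lemma \ref{lem:o}(e) we have a weak matching, which we compose with $\mathrm T(M)$.

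Now let $\chi$ be $\ell'$-linked to $\psi\in\Irrl(N)$, and let $\chi'$ be the weak partner of $\psi$. As $G$ is perfect, $\chi$ and $\chi'$ are trivial on $\Z(G)_\ell$. So $o(\chi,\psi)=o(\chi,\chi')+o(\chi',\psi)$ is defined. Neither summand has an $\ell$-part, by Lemma \ref{lem:o}(d) and \eqref{eq:noell}.
\end{proof}

We next single out characters for which weak links are enough.

\begin{defi}
Let $\theta$ be an irreducible character of $G_1\le G$ whose $I$-orbit has $\ell$-power length. Let $g\in\Aut(G)_{G_1}\times\Gamma$ fix $\theta$ and generate an open subgroup of $\Gamma/I$. The closed subgroup $\Theta_g=\langle I_\theta,g\rangle$ maps isomorphically onto an open subgroup of $\Gamma$. Put $[\theta]_g=o_{\Theta_g,1}(\theta,1)$. We call $\theta$ \emph{split} if $[\theta]_g=0$ for all such $g$.
\end{defi}

Multiplying $g$ by an element of $\ov{G_1}$ does not change $[\theta]_g$. Indeed, it multiplies the intertwiners by a $1$-cocycle of $\Theta_g/I_\theta\cong\widehat{\mathbb Z}$ with values in $G_1$.

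\begin{lem}\label{lem:split}
\begin{enumerate}
\item[(a)] Suppose that for each $r$, the $r$-part $g_r$ of $g$ fixes some $\varphi\in\IBr(G_1)$ with $r\nmid d_{\theta\varphi}$. Then $[\theta]_g=0$.
\item[(b)] Split characters that are weakly $\ell'$-linked are $\ell'$-linked.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:noell} the class has no $\ell$-part. Its $r$-part is detected on $\langle I_\theta,g_r\rangle$, where it equals that of $\bar o(\varphi,1)$ by Lemma \ref{lem:o}(c). The latter is inflated from $\langle g_r\rangle\cong\mathbb Z_r$, and so is zero.

(b) Let $\Theta$ be the common stabilizer and $\Gamma_0$ its image in $\Gamma$. Say $\bar o$ is inflated from $\beta\in H^2(\Gamma_0,k^\times)$. Choose $g\in\Theta$ generating the image of $\Theta$ in $\Gamma/I$. The image of $\Theta_g$ has $\ell$-power index in $\Gamma_0$, and $\beta$ vanishes on it. Hence $\beta=0$.
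\end{proof}

\section{Lusztig restriction and obstruction classes}\label{sec:lusztig}

\subsection{Generalized decomposition numbers}

The following is a twisted form of the classical relation between local Schur indices and decomposition numbers; compare \cite{Be} and \cite[Ch.~IV]{Fe82}.

\begin{lem}\label{lem:stable}
Let $R$ be an abelian $\ell$-subgroup of $G_1\le G$ and put $C=\C_{G_1}(R)$. Let $\Theta$ be an operator group for $C$ that stabilizes $G_1$ and $R$ and fixes every character of $R$. Let $\chi\in\Irr(G_1)$ and $\varphi\in\IBr(C)$ be $\Theta$-fixed. Suppose that for some $x\in R$ the coefficient of $\varphi$ in $y\mapsto\chi(xy)$ is not divisible by $r$. Then the $r$-part of $\bar o_{\Theta,C}(\chi,\varphi)$ is zero.
\end{lem}

\begin{proof}
The coefficient is $\sum_{\lambda\in\Irr(R)}\lambda(x)m_\lambda$, where $m_\lambda$ is the multiplicity of $\varphi$ in the $\lambda$-eigenspace. So some $m_\lambda$ is prime to $r$. Each eigenspace is stable under the intertwiners, and Lemma \ref{lem:o}(c) applies.
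\end{proof}

\subsection{Reductive groups}

Let $\bG$, $F$ and $\ell$ be as in Theorem \ref{thmD}. These hypotheses pass to $F$-stable Levi subgroups. Roman letters denote $F$-fixed points, and all automorphisms are induced by bijective endomorphisms of $\bG$ commuting with $F$. For an $\ell$-element $x$, let $d^x\chi$ be the function $y\mapsto\chi(xy)$ on the $\ell$-regular elements of $\C_G(x)$. We use the following facts.
\begin{enumerate}
\item[(L1)] Centralizers in $\bG$ of $\ell$-elements are Levi subgroups. For an $\ell$-element $t\in G^*$, the group $\C^\circ_{\bG^*}(t)$ is a Levi subgroup containing $\C_{G^*}(t)$ \cite[Ch.~13]{CE}.
\item[(L2)] For $x\in M$ we have $d^x\circ\sR_\bM^\bG=\sR_{\C_\bM(x)}^{\C_\bG(x)}\circ d^x$ \cite[Thm.~21.4]{CE}.
\item[(L3)] The map $d^1\colon\mathbb Z\cE(G,\ell')\to\mathbb Z\IBr(G)$ is an isomorphism \cite{GH,Ge}; see also \cite{Hi} for type ${}^2\mathrm F_4$. Lusztig restriction preserves the span of the $\ell'$-series, and central $\ell$-elements act trivially in these series.
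\item[(L4)] If $\C_{G^*}(t)\le\C^\circ_{\bG^*}(t)$ and $\bM$ is dual to the latter group, then $\xi\mapsto\pm R_\bM^\bG(\hat t\xi)$ is a bijection from $\cE(M,\ell')$ onto the union of the series $\cE(G,s)$ with $s_\ell$ conjugate to $t$ \cite[Ch.~11]{DM}.
\end{enumerate}

\begin{theorem}\label{thm:lusztig}
Let $R\le G$ be an abelian $\ell$-subgroup and $\bM=\C_\bG(R)$. Let $\Theta$ be an operator group for $M$ that stabilizes $R$ and fixes all its characters, with $\Theta/\ov M$ a pro-$r$ group. If $\chi\in\Irr(G)$ and $\xi\in\Irr(M)$ are $\Theta$-fixed and $r\nmid\langle\sR_\bM^\bG\chi,\xi\rangle$, then $\bar o_{\Theta,M}(\chi,\xi)=0$.
\end{theorem}

\begin{proof}
Put $\Theta^+=(\ov G\rtimes\Theta)/\{(c^{-1},c)\mid c\in\ov M\}$, an operator group for $G$. Call $(H,\Theta_H)$ \emph{admissible} if $\Z(G)\le H\le G$ and $\Theta_H\le\Theta^+$ stabilizes $H$, with $\Theta_H\cap\ov G=\ov H$ and $\ov G\Theta_H=\Theta^+$. Then $\Theta_H/\ov H=\Theta/\ov M$. Call a $\Theta_H$-fixed irreducible ordinary or Brauer character $\theta$ of $H$ \emph{good} if $\bar o_{\Theta_H,H}(\chi,\theta)$ is defined and zero, and \emph{bad} otherwise. Clearly $\chi$ is good, and we must show that $\xi$ is.

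Fix a ring homomorphism $\mathbb Z[\mu_{\ell^\infty}]\to\ov{\mathbb F}_r$. Let $\mathcal R(H)$ and $\mathcal B(H)$ be the $\ov{\mathbb F}_r$-spaces on the $\Theta_H$-fixed points of $\Irr(H)$ and $\IBr(H)$. They are the Brauer quotients of permutation modules for an $r$-group. So an equivariant matrix induces, functorially, the map between them given by its submatrix on the fixed points. Call a map \emph{homogeneous} if it preserves both the span of the good characters and the span of the bad ones.

\emph{Step 1: sections.} Let $\kappa\colon\Gamma\to\mathbb Z_\ell^\times$ be the cyclotomic character, and let $(a,\gamma)$ act on $\ell$-elements by $x\mapsto a(x)^{1/\kappa(\gamma)}$. For this action the generalized decomposition matrix of $H$ is $\Theta_H$-equivariant. By the orthogonality relations its determinant divides a power of $\ell$. It therefore induces an isomorphism
\begin{equation}\label{eq:sections}
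(d^x)_x\colon\mathcal R(H)\longrightarrow\bigoplus_x\mathcal B(\C_H(x)),
\end{equation}
where $x$ runs over the stable classes of $\ell$-elements. Here $\C_H(x)$ is made admissible by the stabilizer of $x$ in $\Theta_H$. That stabilizer fixes every character of $\langle x\rangle$. By Lemmas \ref{lem:stable} and \ref{lem:o}(a), the isomorphism \eqref{eq:sections} is homogeneous.

\emph{Step 2: Brauer characters.} Let $\bH\ge R$ be an $F$-stable Levi subgroup and $\bM'=\C_\bH(R)$. Let $(M',\Theta')$ be admissible, with $\Theta'\le\Theta$ stabilizing $\bH$, and put $\Theta_H=\ov H\Theta'$. We claim that $\sR_{\bM'}^\bH$, acting on Brauer characters, is independent of the parabolic subgroup and induces a homogeneous map $\mathcal B(H)\to\mathcal B(M')$.

We use induction on $\dim\bH$. If $\bM'\ne\bH$, choose $x\in R$ not central in $\bH$. For $\theta\in\cE(H,\ell')$, (L3) and (L2) give
\[\sR_{\bM'}^\bH(d^1\theta)=d^1(\sR_{\bM'}^\bH\theta)=d^x(\sR_{\bM'}^\bH\theta)=\sR_{\bM'}^{\C_\bH(x)}(d^x\theta).\]
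By (L3) and induction this proves the independence, and hence the equivariance. By (L3) again, the $d^1\theta$ with $\theta$ fixed form a basis of $\mathcal B(H)$. By Step 1, both $d^1\theta$ and $d^x\theta$ are good or bad according as $\theta$ is. The claim follows by induction.

\emph{Step 3.} By (L2) and Step 2, $\sR_\bM^\bG$ is independent of the parabolic subgroup, and so is equivariant. Let $x$ represent a stable class of $\ell$-elements of $M$. Then $d^x(\sR_\bM^\bG\chi)=\sR_{\C_\bM(x)}^{\C_\bG(x)}(d^x\chi)$ lies in the good part of $\mathcal B(\C_M(x))$, by Steps 1 and 2. As \eqref{eq:sections} is a homogeneous isomorphism for $M$, the image of $\sR_\bM^\bG\chi$ in $\mathcal R(M)$ involves only good characters. It involves $\xi$.
\end{proof}

For an $F$-stable Levi subgroup $\bM$, put $\Lambda(M)=\Irr(M/[\bM,\bM]^F)_\ell\cong\Z(\bM^*)^F_\ell$.

\begin{prop}\label{prop:t}
Let $\chi=\pm R_\bM^\bG(\hat t\xi)$ be as in (L4). Then $\chi$ does not depend on the parabolic subgroup. If $\Theta$ is an operator group for $M$ fixing $\bM$, $\hat t$ and $\xi$, then $\bar o_{\Theta,M}(\chi,\hat t\xi)=0$.
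\end{prop}

\begin{proof}
We may replace $\Theta$ by $\Theta_{(r)}$. Let $R$ be the largest subgroup of $\Z(\bM)^F_\ell=\Z^\circ(\bM)^F_\ell$ on which each $(a,\gamma)$ satisfies $a(x)=x^{\kappa(\gamma)}$. Then $\Theta$ fixes every character of $R$. By Theorem \ref{thm:lusztig} and Step 3 of its proof, it suffices to show that $\bM_1=\C_\bG(R)$ equals $\bM$.

Let $J$ be the kernel of the isogeny $\Z^\circ(\bM)\to\bM/[\bM,\bM]$. On $F$-fixed points this isogeny has kernel $J^F$ and cokernel $J/(F-1)J$, and these have the same $\Theta$-composition factors. The action on $\ell$-parts is coprime, so $|\Lambda(M)^\Theta|=|R|$. Since $R\le\Z(\bM_1)\le\Z(\bM)$, also $|\Lambda(M_1)^\Theta|=|R|$. Hence the injection $\Lambda(M_1)^\Theta\to\Lambda(M)^\Theta$ is onto. So $t$ is central in $\bM_1^*$, which gives $\bM_1=\bM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Put $H=\N_G(\bM)$ and $\psi=\Ind_M^H(\hat t\xi)$. The stabilizer of $\hat t$ in $H$ is $M$, so $\psi$ is irreducible. An element of $\Gamma$ fixes $\chi$, or $\psi$, exactly when it fixes the $H$-orbit of $(\hat t,\xi)$. Let $\Theta$ be the stabilizer of this pair in $\ov H\times\Gamma$. Then $\Theta/\ov M\cong\Gamma_\chi$. Proposition \ref{prop:t} and Lemma \ref{lem:o}(a),(b) show that $[\chi]-[\psi]$ has trivial $\ell'$-part. Schur indices over $\Ql$ divide $\ell-1$ \cite{Ya}, so $[\chi]=[\psi]$.
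\end{proof}

\begin{lem}\label{lem:ellprime}
Every $\chi\in\cE(G,\ell')$ is $I$-fixed and split.
\end{lem}

\begin{proof}
The isomorphism in (L3) is equivariant, so $I$ fixes $\chi$. Its submatrix on the fixed points of an $r$-element is invertible modulo $r$. So Lemma \ref{lem:split}(a) applies.
\end{proof}

\begin{rem}\label{rem:A}
We also need the last proposition and lemma for Levi subgroups of $\SL_n(\varepsilon q)$ with $\ell\mid\gcd(n,q-\varepsilon)$, for those $t$ satisfying the hypothesis of (L4). The group
\[\widehat\bG=\{(g,c)\in\GL_n\times\mathbb G_m\mid\det g=c^{n_{\ell'}}\}\]
satisfies our hypotheses, and $\Aut(\SL_n(\varepsilon q))$ acts on $\widehat G$. Apart from a central direct factor of $\ell'$-order, $\widehat G$ is an extension of $\SL_n(\varepsilon q)$ by a cyclic $\ell$-group. Centralizers of $\ell'$-elements of the dual group have component groups of $\ell'$-order. So each $\xi\in\cE(M,\ell')$ has a unique extension in $\cE(\widehat M,\ell')$ that is trivial on the central factor. By coprime action, $\hat t$ has a $\Theta_{(r)}$-fixed extension in $\Lambda(\widehat M)$. Lusztig induction commutes with restriction to the subgroups $M$ and $G$. Both statements therefore descend, by Lemma \ref{lem:o}(a),(b).
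\end{rem}

\section{Local results for groups of Lie type}\label{sec:local}

In this section and the next, $\ell\ge11$ and $G=\bG^F$ is quasisimple with noncyclic Sylow subgroup $P$, where $\bG$ is simple and simply connected of characteristic different from $\ell$. Then $G$ is a universal covering group, since the groups with exceptional multiplier have cyclic Sylow $\ell$-subgroups, as does the Tits group.

We recall the local structure from \cite{Ca,Ma} and \cite[\S3.5]{GM}. The group $P$ has a unique maximal abelian normal subgroup $A$. Its centralizer $\bL$ is the centralizer of a Sylow torus, and $A=\Z(\bL)^F_\ell$ is a Sylow $\ell$-subgroup of $L$. Thus $\N_G(P)\le\N_G(\bL)$. Put $W=\N_G(\bL)/L$.

If $\ell$ divides $|W|$, then $\bG$ is classical and $W$ is a monomial group $G(e,1,a)$ or $G(e,2,a)$ with $\ell\nmid e$. A parabolic subgroup $\mathfrak S_m$ of $W$ then belongs to a factor $\SL_m(\pm q^{d_0})$ of the derived subgroup of a Levi subgroup containing $\bL$. This factor meets $L$ in its diagonal torus, which is central in $L$. In particular, each nondiagonal reflection $s\in W$ gives a subgroup $\SL_2(q^{d_0})$ with a torus $T_s\le\Z(L)$ and its normalizer $N_s=T_s.2$. The group $N_s$ maps onto $\langle s\rangle$, we have $[N_s,L]\le T_s$, and $\Aut(G)_\bL$ permutes the $N_s$.

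\begin{prop}\label{prop:local}
Every $I$-fixed $\psi\in\Irr(\N_G(\bL)/A)$ is split.
\end{prop}

\begin{proof}
If $\ell\nmid|W|$, then $\psi$ is irreducible modulo $\ell$ and Lemma \ref{lem:split}(a) applies. So assume that $\ell$ divides $|W|$, and work modulo $A$.

Choose $\lambda\in\Irr(L/A)$ under $\psi$. Let $\mathcal S$ be the set of nondiagonal reflections $s$ with $T_s\le\ker\lambda$, and factor out these $T_s$. Each $N_s$ with $s\in\mathcal S$ now gives an involution $n_s$ centralizing the image $L'$ of $L$. The stabilizer of $\lambda$ permutes the $n_s$, so $n_sn_{s'}n_s=n_{ss's}$. The group $W_0=\langle\mathcal S\rangle$ is a product of groups $G(f,f,m)$. These are presented by their reflections subject to such relations and $n_s^2=1$, as the presentation in \cite{CP} shows. So the $n_s$ generate a copy of $W_0$, and $L'\times W_0$ is normal in the inertia group of $\lambda$.

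We claim that its index is prime to $\ell$. Let $w\in W$ be an $\ell$-element fixing $\lambda$; after conjugation it is a permutation matrix. For a cycle of $w$ of length $m$, the coinvariants of $w$ on the diagonal torus of $\SL_m(\pm q^{d_0})$ are killed by $m$, which is a power of $\ell$. So $\lambda$ is trivial on this torus, and $w\in W_0$.

Next let $V_0$ be the diagonal subgroup of $W_0$. Choose $\beta\in\Irr(V_0)$ under the Clifford correspondent of $\psi$ over $\lambda$. For $s\in\mathcal S$, let $V_s\le V_0$ be generated by the products $ss'$, where $s'\in\mathcal S$ has the same underlying transposition. Factor out those $V_s$ that lie in $\ker\beta$. The corresponding reflections generate a product $Y$ of symmetric groups, centralizing the image $V'$ of $V_0$. The same argument as before shows that $L'\times V'\times Y$ is normal of $\ell'$-index in the inertia group of $(\lambda,\beta)$.

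So $\psi$ is induced from a Clifford correspondent $\psi_1$ over some $\lambda\times\beta\times\eta$ with $\eta\in\Irr(Y)$. All these characters are $I$-fixed. If $g$ fixes $\psi$, we may multiply it by an inner automorphism so that it fixes them too. Regularization of partitions \cite{Ja} gives a canonical Brauer constituent $\eta^\flat$ of $\eta$ of multiplicity one. Now $\psi_1$ is afforded by the tensor product of a projective extension of $\lambda\times\beta\times\eta$ with an irreducible projective representation of an $\ell'$-group. Hence it has exactly one Brauer constituent over $\lambda\times\beta\times\eta^\flat$, and this has multiplicity one. That constituent is $g$-fixed, so $[\psi_1]_g=0$ by Lemma \ref{lem:split}(a). Finally $[\psi]_g=0$ by Lemma \ref{lem:o}(b).
\end{proof}

\section{Constructing the bijection}\label{sec:bij}

Keep the setting of Section \ref{sec:local} and put $D=\Aut(G)_P\times\Gamma$. The aim of this section is the following.

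\begin{theorem}\label{thm:lie}
If $G$ satisfies \eqref{eq:ind} and the iMN condition, then $\mathrm T(G)$ holds.
\end{theorem}

By Proposition \ref{prop:crit} we have a weak matching, and we need an $\ell'$-matching. One family requires a separate argument.

\subsection{The groups $\SL_n(\varepsilon q)$ with $n=\ell^j$ and $\ell\mid q-\varepsilon$}\label{ssec:special}

We show that all characters on both sides are split. Lemma \ref{lem:split}(b) then finishes the proof.

Let $\chi\in\cE(G,s)$ have $\ell'$-degree. Then $s$ centralizes a Sylow $\ell$-subgroup of $\operatorname{PGL}_n(\varepsilon q)$. So either $s=1$, and Lemma \ref{lem:ellprime} with Remark \ref{rem:A} applies, or $s$ lifts to $t\in\wt G=\GL_n(\varepsilon q)$ having each $\ell$th root of unity as an eigenvalue with multiplicity $n/\ell$. In the second case $\chi$ is one of the $\ell$ constituents of the restriction of
\[\wt\chi=\pm R_{\wt\bM}^{\wt\bG}(\hat t\,u^{\otimes\ell}),\qquad \wt M=\GL_{n/\ell}(\varepsilon q)^\ell,\quad u\text{ unipotent}.\]
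The group $I$ fixes $\wt\chi$ and commutes with $\wt G$, so the $I$-orbit of $\chi$ has length $1$ or $\ell$.

By the Littlewood--Richardson rule, $d^1\wt\chi$ is a combination of restricted unipotent characters in which some coefficient is $\pm1$. The unipotent characters are a basic set for the principal block of $\wt G$, and they are all $D$-fixed. So the block has a $D$-fixed Brauer character $\wt\varphi$ with $r\nmid d_{\wt\chi\wt\varphi}$. Nontrivial linear characters of $\ell'$-order move this block. Hence $\wt\varphi$ has an $\ell$-power number of constituents $\varphi$ on $G$, and no other Brauer character of the block lies over them. So $\sum_\varphi d_{\chi\varphi}$ is prime to $r$. An $r$-element fixing $\chi$ thus fixes some $\varphi$ with $r\nmid d_{\chi\varphi}$, and $\chi$ is split.

For $N=\N_G(P)$, the quotient $N/P$ embeds in the corresponding quotient $\mathrm C_{\ell-1}^j$ for $W=\mathfrak S_n$. Automorphisms act on $W$ by inner automorphisms, so $D$ fixes every Brauer character of $N$. Each $\psi\in\Irrl(N)$ is induced from a linear character of a subgroup containing $P$, so its reduction is multiplicity free. The weak matching shows that its $I$-orbit has $\ell$-power length. Hence $\psi$ is split.

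\subsection{The general case}

We now exclude the groups of \S\ref{ssec:special}. Then every $\ell$-element $t\in G^*$ centralizing a Sylow $\ell$-subgroup satisfies
\begin{equation}\label{eq:conn}
\C_{G^*}(t)\le\C^\circ_{\bG^*}(t).
\end{equation}
By (L1) we need only check this for $\SL_n(\varepsilon q)$ with $\ell\mid\gcd(n,q-\varepsilon)$. A Sylow $\ell$-subgroup of $\GL_n(\varepsilon q)$ is then a product of at least two factors, acting on irreducible summands of dimension greater than one. Taking commutators with a lift of $t$ gives a linear character $z$, and tensoring with $z$ preserves the natural module. It must preserve each summand, which forces $z=1$. So the Sylow subgroup lies in $\C^\circ_{\bG^*}(t)$. The component group is an $\ell$-group, and \eqref{eq:conn} follows.

Let $\bM\ge\bL$ be an $F$-stable Levi subgroup with $P\le M$, and put
\[\mathfrak G_M=\cE(M,\ell')\cap\Irrl(M),\qquad\mathfrak N_M=\Irrl(\N_M(P)/A).\]
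Links for $M$ are taken over $(D_\bM,\N_M(P))$. A $P$-invariant $\mu\in\Irr(A)=\Lambda(L)$ corresponds to an element $t\in\Z(\bL^*)^F_\ell$ as in \eqref{eq:conn}. Let $\bM_\mu\ge\bL$ be dual to $\C^\circ_{\bM^*}(t)$. It is the largest Levi subgroup between $\bL$ and $\bM$ for which $\mu$ extends to some $\hat\mu\in\Lambda(M_\mu)$, and this extension is unique. By \eqref{eq:conn}, the stabilizer of $\mu$ in $\N_M(\bL)$ is $\N_{M_\mu}(\bL)$. In particular $P\le M_\mu$.

\begin{lem}\label{lem:param}
Let $\mu$ run over the $P$-invariant characters of $A$. The maps
\[(\mu,\xi)\mapsto\chi=\pm R_{\bM_\mu}^\bM(\hat\mu\xi),\qquad(\mu,\zeta)\mapsto\psi=\Ind_{\N_{M_\mu}(P)}^{\N_M(P)}(\hat\mu\zeta),\]
with $\xi\in\mathfrak G_{M_\mu}$ and $\zeta\in\mathfrak N_{M_\mu}$, induce $D_\bM$-equivariant bijections from the $\N_M(P)$-orbits of pairs onto $\Irrl(M)$ and $\Irrl(\N_M(P))$. If $\xi$ and $\zeta$ are $\ell'$-linked, then so are $\chi$ and $\psi$.
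\end{lem}

\begin{proof}
The second bijection is given by the theorems of Clifford and Gallagher. For the first, a character of $\ell'$-degree lies in a series $\cE(M,s)$ with $s_\ell$ central in a Sylow $\ell$-subgroup of $M^*$. So $s_\ell$ is conjugate to an element $t$ as above, and (L4) applies. If two pairs $(\bM_\mu,\hat\mu)$ are $M$-conjugate, then they are $\N_M(P)$-conjugate by Sylow's theorem in $M_\mu$. Equivariance follows from the first assertion of Proposition \ref{prop:t}.

Let $\Theta$ be the common stabilizer in $D_\bM$ of $(\mu,\xi)$ and $(\mu,\zeta)$. Both $\chi$ and $\psi$ have stabilizer $\ov{\N_M(P)}\Theta$, and their class can be computed on $\Theta/\ov{\N_{M_\mu}(P)}$. There
\[\bar o(\chi,\psi)=\bar o(\chi,\hat\mu\xi)+\bar o(\hat\mu\xi,\hat\mu\zeta)+\bar o(\hat\mu\zeta,\psi).\]
The first term is zero by Proposition \ref{prop:t} and Remark \ref{rem:A}. The second equals $\bar o(\xi,\zeta)=0$. The third is zero by Lemma \ref{lem:o}(b).
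\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lie}]
We show by induction on $\dim\bM$ that there is an $\ell'$-matching $\mathfrak G_M\to\mathfrak N_M$. By induction and Lemma \ref{lem:param}, applied to representatives of the $D_\bM$-orbits of $\mu$, the characters with $\bM_\mu\ne\bM$ are $\ell'$-matched. The remaining characters form the sets $\Lambda(M)\times\mathfrak G_M$ and $\Lambda(M)\times\mathfrak N_M$.

Suppose $\bM\ne\bG$. Then $\mathrm T(M)$ holds, so by cancellation these two sets are $\ell'$-matched. In particular $|\mathfrak G_M|=|\mathfrak N_M|$. The only $I$-fixed element of $\Lambda(M)$ is $1$, while $I$ fixes all of $\mathfrak G_M$ by Lemma \ref{lem:ellprime}. So the $\ell'$-matching sends $\mathfrak G_M$ into $\mathfrak N_M$, and hence onto it.

Suppose $\bM=\bG$, so that $\Lambda(G)=1$. Cancelling in the weak matching gives a weak $\ell'$-matching $\mathfrak G_G\to\mathfrak N_G$. By $\mathrm T(\N_G(\bL)/A)$, the set $\mathfrak N_G$ is matched with $\Irrl(\N_G(\bL)/A)$. The characters in the latter set are $I$-fixed, since their partners in $\mathfrak G_G$ are. They are split by Proposition \ref{prop:local}, and their partners are split by Lemma \ref{lem:ellprime}. By Lemma \ref{lem:split}(b), the weak $\ell'$-matching is an $\ell'$-matching.

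This completes the induction and gives an $\ell'$-matching $\Irrl(G)\to\Irrl(\N_G(P))$. By Proposition \ref{prop:crit} it is a matching.
\end{proof}

\section{The remaining simple groups}\label{sec:rest}

Here $\ell\ge11$, and $G$ is the universal covering group of a simple group of order divisible by $\ell$. We assume \eqref{eq:ind}, but not the iMN condition. Put $N=\N_G(P)$ and $D=\Aut(G)_P\times\Gamma$.

\subsection{Cyclic Sylow subgroups}

The following is an equivariant form of results of Benard \cite{Be} and Turull \cite{Tu13}. We use the theory of cyclic blocks as in \cite[Ch.~VII]{Fe82}.

\begin{prop}\label{prop:cyclic}
If $P$ is cyclic, then $\mathrm T(G)$ holds.
\end{prop}

\begin{proof}
By Burnside's transfer argument, $\mathrm O^\ell(N)=N$ and $\ell\nmid|\Z(G)|$. Let $N_1$ be the normalizer of the subgroup of order $\ell$ in $P$. By Lemma \ref{lem:o}(d) and $\mathrm T(N_1)$, it suffices to find an $\ell'$-matching between $\Irrl(G)$ and $\Irrl(N_1)$.

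We choose the exceptional vertices of the Brauer trees of both groups $D$-equivariantly. If a tree has one edge, we take the $\ell$-rational character to be nonexceptional. If the exceptional multiplicity is one, we take a vertex fixed by the stabilizer of the block. Such a vertex exists: adjacent vertices have opposite nonzero degrees modulo $\ell$, so no edge is reversed.

Put $C=\C_G(P)$. In both groups the exceptional characters are equivariantly indexed by the $N$-orbits of pairs $(\lambda,\varphi)$, with $1\ne\lambda\in\Irr(P)$ and $\varphi\in\IBr(C)$, through
\[\chi(xy)=\pm\sum_{n\in N/C}\lambda^n(x)\varphi^n(y)\qquad(\langle x\rangle=P).\]
The coefficient of $\varphi$ is, up to sign, a sum of distinct members of a $\mathbb Z$-basis of $\mathbb Z[\lambda(x)]$. So it is not divisible by $r$. For $\Theta=D_{\lambda,\varphi}$ we have $\Theta/\ov C\cong D_\chi/\ov N$, and $\Theta_{(r)}$ fixes every character of $P$. By Lemma \ref{lem:stable}, $\bar o(\chi,\varphi)=0$ in both groups. So the exceptional characters are $\ell'$-matched.

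Send a nonexceptional character to the edge leading towards the exceptional vertex. This is equivariant, and $\bar o=0$ by Lemma \ref{lem:o}(c). The simple modules in the blocks of $G$ and $N_1$ with defect group $P$ correspond equivariantly, by taking the head of the Green correspondent. That correspondent is uniserial and occurs once in the restriction. So intertwiners induce intertwiners on its head, compatibly with composition, and again $\bar o=0$.
\end{proof}

\subsection{Defining characteristic}

\begin{prop}\label{prop:defining}
If $G$ is of Lie type in characteristic $\ell$, then $\mathrm T(G)$ holds.
\end{prop}

\begin{proof}
Here $G=\bG^F$, $P=U$ and $N=B=UT$. As $\mathrm O^\ell(B)=B$, an $\ell'$-matching suffices. Take a regular embedding $G\le\wt G$ to which the field and graph automorphisms extend, and let $\wt B=U\wt T$. By \cite[Thm.~A]{FT}, building on \cite{R21}, there is a bijection $\wt\Omega\colon\Irrl(\wt G)\to\Irrl(\wt B)$ that preserves central characters and commutes with these automorphisms, with $\Gamma$ and with multiplication by $\Irr(\wt G/G)$.

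The group $\wt T/\Z(\wt G)$ acts regularly on the nondegenerate linear characters $\nu$ of $U$. For a set $J$ of $F$-orbits of simple roots, let $\nu_J$ agree with $\nu$ on the root subgroups in $J$ and be trivial on the others. The Alvis--Curtis dual of $\Ind_U^G\nu$ is $\sum_J(-1)^{|J|}\Ind_U^G\nu_J$. Each $\wt\chi\in\Irrl(\wt G)$ has exactly one constituent $\chi$ occurring in it, and its multiplicity is $\pm1$ \cite[Ch.~12]{DM}. By Clifford theory, $\wt\Omega(\wt\chi)$ has exactly one constituent $\psi$ on $B$ lying over some $\nu_J$; this $J$ is unique and the multiplicity is one. Both restrictions are multiplicity free, so $\wt T_\chi=\wt T_\psi$. Hence $\chi\mapsto\psi$ is a well-defined $D$-equivariant bijection.

The Clifford correspondents of $\wt\chi$ and $\wt\Omega(\wt\chi)$ extend $\chi$ and $\psi$. They define a linking action of the group $\Theta_0$ of automorphisms induced by $U\wt T_\chi$. It does not depend on the choice of $\wt\chi$ over $\chi$. By Lemma \ref{lem:o}(e), $o(\chi,\psi)$ is inflated from $D_\chi/\Theta_0\cong\Theta/\ov U$, where $\Theta=D_{\chi,\nu}$. So it suffices to show that $\bar o$ vanishes on $\Theta_{(r)}$.

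Some $\Theta_{(r)}$-fixed $\nu_J$ has multiplicity prime to $r$ in $\chi$, and likewise for $\psi$. Every composition factor of the reductions of these two eigenspaces is the same linear Brauer character of $U\Z(G)$. Lemma \ref{lem:o}(c) completes the proof.
\end{proof}

\subsection{Alternating groups}

Schur indices of spin characters were determined by Turull \cite{Tu92}. We need a graded version. All algebras here are $\mathbb Z/2$-graded and defined over $\Ql$, and $\Cl\langle a_1,\dots,a_m\rangle$ is the Clifford algebra of the diagonal form. For $\delta\in\Ql^\times$ put $\mathcal S_n^\delta=\Cl\langle\delta,\dots,\delta\rangle\rtimes\mathfrak S_n$, with odd generators $c_1,\dots,c_n$.

\begin{lem}\label{lem:sergeev}
The graded simple components of $\mathcal S_n^\delta$ are indexed by the strict partitions $\lambda=(\lambda_1,\dots,\lambda_m)$ of $n$. The component of $\lambda$ is graded Morita equivalent to $\Cl\langle\delta\lambda_1,\dots,\delta\lambda_m\rangle$.
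\end{lem}

\begin{proof}
Let $e_\lambda$ be the idempotent of the trivial character of the Young subgroup $\mathfrak S_\lambda$. By Sergeev duality \cite{Se}, the components $\mathcal A_\lambda$ over $K$ are indexed as stated, $\lambda$ is the most dominant partition whose idempotent does not kill $\mathcal A_\lambda$, and $\dim e_\lambda\mathcal A_\lambda e_\lambda=2^m$. In particular $\mathcal A_\lambda$ is defined over $\Ql$. The sums of the $c_i$ over the orbits of $\mathfrak S_\lambda$ define a map $\Cl\langle\delta\lambda_1,\dots,\delta\lambda_m\rangle\to e_\lambda\mathcal A_\lambda e_\lambda$. Its source is graded simple, so it is an isomorphism.
\end{proof}

\begin{prop}\label{prop:alt}
If $G=2.\mathfrak A_n$ with $n\ge2\ell$, then $\mathrm T(G)$ holds.
\end{prop}

\begin{proof}
We first treat the characters of $\mathfrak A_n$. The group $\N_{\mathfrak S_n}(P)/P'$ is a product of groups $\operatorname{AGL}_1(\ell)^i\wr\mathfrak S_{a_i}$. So $\Ql$ is a splitting field for it and for $\mathfrak S_n$. On either side, a $D$-orbit is therefore a point, or a pair swapped by odd permutations on which $\Gamma$ acts through a character of order at most two. The McKay equalities for $\mathfrak S_n$ and $\mathfrak A_n$ show that the numbers of points and of pairs agree. Navarro's conjecture for $\mathfrak A_n$, proved by Brunat and Nath \cite{BN}, shows that each quadratic character occurs equally often. So the two $D$-sets are isomorphic. Each character $\theta$ on either side occurs once in a module defined over $\Ql$ for $\mathfrak S_n$ or $\N_{\mathfrak S_n}(P)$. Thus $o(\theta,1)=0$, and any equivariant bijection is a matching.

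For the faithful characters write $n=\ell w+b$ with $0\le b<\ell$. Let $H=(\mathfrak S_\ell\wr\mathfrak S_w)\times\mathfrak S_b$, a proper subgroup containing $\N_{\mathfrak S_n}(P)$. We compare the components of $\mathcal S_n^1$ and of its subalgebra
\[\mathcal S(H)=\Cl\langle1,\dots,1\rangle\rtimes H=(\mathcal S_\ell^1\wr\mathfrak S_w)\mathbin{\widehat\otimes}\mathcal S_b^1\]
whose simple modules have $\ell'$-dimension.

For $\mathcal S_\ell^1$ these are the component $(\ell)$, equivalent to $\Cl\langle\ell\rangle$, and the components $(\ell-i,i)$ with $1\le i\le h=(\ell-1)/2$. The latter are equivalent to $\Ql$, since $\langle\ell-i,i\rangle$ is hyperbolic. Their wreath products are equivalent to algebras $\mathcal S_m^\ell$ and $\Ql\mathfrak S_m$. So for $\mathcal S(H)$ the components in question are indexed by tuples $(\rho;\mu^0,\dots,\mu^h)$, where $\rho$ is a strict partition of $b$, $\mu^0$ is strict, the other $\mu^i$ are partitions, $\sum|\mu^i|=w$, and
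\[\ell\nmid w!\big/\big(\bar h(\mu^0)\,h(\mu^1)\cdots h(\mu^h)\big).\]
Here $\bar h(\cdot)$ and $h(\cdot)$ denote the products of the bar lengths and of the hook lengths. Such a component is equivalent to the Clifford algebra of $\langle\rho_j\rangle_j\perp\langle\ell\mu^0_j\rangle_j$.

By the bar formula \cite{Ol}, taking $\ell$-bar cores and $\ell$-bar quotients puts the strict partitions $\lambda$ of $n$ of $\ell'$-degree in bijection with the same tuples. The parts of $\lambda$ divisible by $\ell$ are the $\ell\mu^0_j$. The other parts are reduced to $\rho$ by subtracting $\ell$ from parts, which preserves square classes, and by deleting pairs $(\ell-i,i)$, which are hyperbolic. So the two quadratic forms are Witt equivalent, and corresponding components have the same class in the Brauer--Wall group \cite{Wa}.

The elements $t_{ij}=(c_i-c_j)(i\,j)$ generate a twisted group algebra $\mathcal T$ of $\mathfrak S_n$, with $\mathcal S_n^1=\Cl\langle1,\dots,1\rangle\mathbin{\widehat\otimes}\mathcal T$, and similarly for $H$. The even part of $\mathcal T$ is the faithful part of $\Ql G$, the group being generated by the $t_{ij}t_{i'j'}/2$. Cancelling the Clifford factor, we obtain an invertible graded bimodule $X$ between the sums of the relevant components of $\mathcal T$ and $\mathcal T(H)$. Both algebras contain odd units, so the even part $X_0$ is invertible for their even parts. The group $H$ acts on $X_0$ by conjugation. So $H\times\Gamma$ acts on $K\otimes X_0$, which is the sum of the bimodules $\Hom(V_\psi,V_\chi)$ over a bijection $\chi\mapsto\psi$. This is a matching of the faithful $\ell'$-degree characters of $G$ with those of the preimage of $H\cap\mathfrak A_n$. Now apply \eqref{eq:ind}.
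\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $S$ be a nonabelian simple group of order divisible by $\ell$ involved in the given group. By Theorem \ref{thmC} it suffices to prove $\mathrm T(\widehat S)$ for its universal covering group. We use induction on $|S|$, so \eqref{eq:ind} holds for $\widehat S$ by Theorem \ref{thmC}.

Theorem \ref{thm:lie} and Propositions \ref{prop:cyclic}, \ref{prop:defining} and \ref{prop:alt} leave only the sporadic groups with noncyclic Sylow $\ell$-subgroups. These are $\mathrm J_4$ with $\ell=11$ and the Monster with $\ell\in\{11,13\}$. Both have trivial multiplier and no outer automorphisms, so for them $\mathrm T(S)$ follows from Conjecture \ref{conj}. Turull verified his conjecture for the sporadic simple groups \cite{Tu08,Tu13}, obtaining a bijection that preserves fields and Schur indices. These indices are at most two \cite{Fe83}, so they determine the Brauer classes.
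\end{proof}

\end{document}
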